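\documentclass[11pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\LSC}{\mathrm{LSC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\title[Hessian equations with H\"older coefficients]{On viscosity solutions of real and complex Hessian equations with H\"older continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

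\begin{document}

\begin{abstract}
We prove the comparison principle for viscosity solutions of the $k$-Hessian equation, real or complex, when the eigenvalues of the Hessian are taken with respect to a metric which is only H\"older continuous. Every H\"older exponent $\gamma>0$, every $k$ and every dimension are allowed. The right hand side is continuous and may vanish, and the result holds for Hessian quotients as well. It follows that the Dirichlet problem with continuous boundary data is well posed on suitably convex domains. These equations are not uniformly elliptic, and the usual viscosity theory asks for a Lipschitz metric. The proof rests on a nonlinear weak type estimate of Calder\'on--Zygmund kind for the $k$-th eigenvalue of the Hessian of an admissible function. With it, the error made in regularizing a subsolution can be removed at a logarithmic cost.
\end{abstract}

\maketitle
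\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{PDE}
f\big(\lambda\big(g(x)^{-1}(\chi(x)+Hu(x))\big)\big)=\psi(x),\quad x\in\Omega,
\end{equation}
\begin{equation}\label{BC}
u(x)=\varphi(x),\quad x\in\partial\Omega,
\end{equation}
where $\Omega$ is a bounded domain in $\R^n$ or $\C^n$, $Hu$ is the real or complex Hessian, and $\lambda(\cdot)$ is the vector of eigenvalues. The metric $g$ is a field of positive definite matrices, while $\chi$, $\psi\ge0$ and $\varphi$ are continuous. The function $f$ is concave and homogeneous on the G\aa rding cone $\Gamma_k$. The main examples are
$$
f=\sigma_k^{1/k}\qquad\text{and}\qquad f=(\sigma_k/\sigma_l)^{1/(k-l)},\quad 1\le l<k\le n,
$$
where $\sigma_j$ is the $j$-th elementary symmetric function. We ask how regular $g$ must be for viscosity solutions to be unique.

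The two extreme values of $k$ are understood. For $k=1$ the equation is linear and uniformly elliptic, so that Schauder theory settles the case of H\"older coefficients. For $k=n$ the cone of admissible Hessians does not depend on $g$. For $1<k<n$ the cone moves with $x$ and the equation is degenerate elliptic, and the available comparison principles require $g$ to be Lipschitz. To our knowledge, uniqueness in this range was open for every H\"older exponent less than one. We will show that \emph{the comparison principle holds for \eqref{PDE} whenever $g$ is locally H\"older continuous, with any exponent $\gamma>0$} (see Theorem \ref{thm:CP}). On suitably convex domains, \eqref{PDE}--\eqref{BC} then has a unique continuous solution, which is the limit of the solutions for any uniform approximation of the coefficients (see Theorem \ref{thm:DP}).

We first describe the difficulty. Let $u^\delta$ be the sup-convolution of a subsolution $u$. It is a subsolution for coefficients evaluated at a distance $O(\sqrt\delta)$ from $x$. The resulting error in $\chi$ and $\psi$ is removed by adding a small quadratic function, as in Cirant--Payne \cite{CP}. The error in $g$ has size
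\begin{equation}\label{error}
\delta^{\gamma/2}\lambda^-(Hu^\delta),
\end{equation}
where $\lambda^-$ is the negative part of the least eigenvalue (see Lemma \ref{lem:metric}). Pointwise one only knows that $\lambda^-(Hu^\delta)\le1/\delta$, so a small quadratic will not do. We look instead for a \emph{corrector}; that is, a function $W$ whose Hessian remains admissible after one subtracts a mollification of $\lambda^-(Hu^\delta)I$. The point is that, on small balls, there is a corrector of size $\log^2(1/\delta)$ (see Proposition \ref{prop:var}). Any positive power of $\delta$ in \eqref{error} beats this.

The correctors come from an estimate for the flat metric which may be of independent interest. If $z$ is smooth and admissible in the unit ball $B$ and vanishes on $\partial B$, then its $k$-th largest eigenvalue satisfies
\begin{equation}\label{introweak}
t\int_{\{\lambda_k(Hz)>t\}}\sigma_{k-1}(Hz)\,dx\le C\int_B\sigma_k(Hz)\,dx,\quad t>0
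\end{equation}
(see Theorem \ref{thm:weak}). For $k=1$ this is the weak $(1,1)$ bound for the Hessian in terms of the Laplacian. In Section \ref{sec:corr} we use \eqref{introweak} to produce correctors of small mass, and then bounded ones. Finally we pass from the flat metric to a nearby one by a finite Neumann series. The comparison principle and the Dirichlet problem are treated in Sections \ref{sec:CP} and \ref{sec:DP}, and examples are given in Section \ref{sec:ex}.

We end this introduction by relating the result and the method to earlier work. Smooth solutions for smooth data go back to Caffarelli--Nirenberg--Spruck \cite{CNS}, and we will use the existence theorems of Guan \cite{Gu} and Collins--Picard \cite{CoP}. Viscosity solutions of complex Hessian equations with smooth or flat metrics were studied by Lu \cite{Lu} and Dinew--Do--T\^o \cite{DDT}. For degenerate equations with variable principal part, the structure condition (3.14) of Crandall--Ishii--Lions \cite{CIL} and the jet equivalences of Harvey--Lawson \cite{HL11} call for Lipschitz dependence on $x$; see also Brustad \cite{Br}. The theory of \cite{CP} allows merely continuous dependence, provided that the constraint sets vary continuously in the Hausdorff distance, which moving cones do not. Under uniform ellipticity, Ishii--Lions \cite{IL} treat exponents $\gamma>1/2$, Krylov \cite{Kr14} goes slightly below $1/2$, and concave equations are covered for all exponents by Caffarelli's regularity theory \cite{CC}. The two point method of \cite{IL} has recently given Lipschitz bounds for the real $k$-Hessian equation in the flat metric (He \cite{He}, Liu--Ma--Zang \cite{LMZ}). Our argument uses no regularity of the solutions being compared.

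Several ingredients are borrowed. The obstacle problem in the proof of \eqref{introweak} is a nonlinear form of partial balayage (see Gustafsson--Sakai \cite{GS}). It takes the place of the Calder\'on--Zygmund decomposition, and we claim no novelty for that idea in the linear case. The $L^2$ part of the estimate uses Reilly's integral formulas \cite{Re}, in the manner of the Miranda--Talenti inequality. Measuring an admissible function by its total Hessian mass is common in pluripotential theory and in the work of Trudinger--Wang \cite{TW}. Localizing by means of a maximum and iterating over sublevel sets are familiar from Bedford--Taylor \cite{BT} and Ko\l odziej \cite{Ko}. We do not reach metrics which are merely continuous (see Remark \ref{rem:cont}).

\section{Elliptic branches of Hessian equations and elementary properties}\label{sec:pre}

This section fixes the notion of solution and collects the algebraic and integral facts that will be needed. The real and complex cases are treated together.

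We write $d$ for the real dimension, so $d=n$ or $d=2n$, and $\Ss$ for the space of symmetric or Hermitian $n\times n$ matrices, viewed as quadratic forms. In the real case $Hu=D^2u$. In the complex case
$$
Hu(\xi,\xi)=\tfrac12\big(D^2u(\xi,\xi)+D^2u(i\xi,i\xi)\big),
$$
which is twice the Levi form. In both cases $H|x|^2=2I$, and $D^2u\ge0$ implies $Hu\ge0$. The eigenvalues of $A\in\Ss$ are ordered by $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, and $\lambda^-(A):=\max\{0,-\lambda_n(A)\}$ is a convex function of $A$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$.

\subsection{Cones and viscosity solutions}

Fix $1\le k\le n$, put $\sigma_0=1$, and for positive definite $g\in\Ss$ set
$$
\Gamma_k:=\{\lambda\in\R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)\ge0\},\quad
\Gamma_g:=\{A\in\Ss:\lambda(g^{-1}A)\in\Gamma_k\},\quad \Gamma:=\Gamma_I .
$$
The following facts are classical (see \cite{Ga,CNS,LT}). The set $\Gamma_g$ is a closed convex cone which contains the nonnegative matrices, and $\sigma_k=0$ on $\partial\Gamma$. For $j\le k$ the polarized form $\sigma_j(A_1,\dots,A_j)$ is nonnegative when all $A_i\in\Gamma$, so that $\sigma_j(A)\le\sigma_j(A+A')$ for $A,A'\in\Gamma$. If $\lambda\in\Gamma_k$, the vector $(\lambda|i)$ obtained by deleting $\lambda_i$ lies in the cone $\Gamma_{k-1}$ of $\R^{n-1}$.

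We assume throughout that $f:\Gamma_k\to[0,\infty)$ is continuous, symmetric, concave and positively homogeneous of degree one, with $f=0$ on $\partial\Gamma_k$ and $f(1,\dots,1)>0$. Then $f_g(A):=f(\lambda(g^{-1}A))$ is concave on $\Gamma_g$, hence superadditive and nondecreasing. We use the description of elliptic branches by constraint sets due to Krylov \cite{Kr95} and Harvey--Lawson \cite{HL09}, in the $x$-dependent form of \cite{CP}. The branch of \eqref{PDE} is
$$
\Theta(x):=\{A\in\Ss:\ \chi(x)+A\in\Gamma_{g(x)},\ f_{g(x)}(\chi(x)+A)\ge\psi(x)\}.
$$

\begin{defn}\label{def:visc}
A function $u\in\USC(\Omega)$ with values in $[-\infty,\infty)$ is a \emph{subsolution} of \eqref{PDE} if $H\phi(x)\in\Theta(x)$ whenever $\phi$ is $C^2$ and $u-\phi$ has a finite local maximum at $x$. A function $v\in\LSC(\Omega)$ with values in $(-\infty,\infty]$ is a \emph{supersolution} if $H\phi(x)\notin\operatorname{int}\Theta(x)$ whenever $v-\phi$ has a finite local minimum at $x$. A \emph{solution} is a continuous function which is both.
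\end{defn}

The effect of a change of metric is governed by the negative eigenvalues alone.

\begin{lem}\label{lem:metric}
Let $g,g'\in\Ss$ have eigenvalues in $[m^{-1},m]$, and let $\|g-g'\|\le s$. There is $C=C(m)$ such that, if $Cs\le1$, then every $A\in\Gamma_g$ satisfies
$$
A':=A+Cs\lambda^-(A)I\in\Gamma_{g'}\quad\text{and}\quad f_{g'}(A')\ge(1-Cs)f_g(A).
$$
\end{lem}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the eigenvalues of $A$ with respect to $g$ and $g'$. By the min-max principle, $\lambda_i'=\theta_i\lambda_i$ with $|\theta_i-1|\le ms$. Since $\lambda_n\ge-m\lambda^-(A)$, one has $\lambda_i'+2m^2s\lambda^-(A)\ge(1-ms)\lambda_i$ for every $i$. As $g'\le mI$, the claim follows with $C=2m^3$.
\end{proof}

\subsection{Inequalities in the G\aa rding cone}

For $A\in\Ss$ define
$$
F(A):=\max\{t\in\R:A-tI\in\Gamma\}.
$$
This function is concave, homogeneous and nondecreasing, it satisfies $F(A+tI)=F(A)+t$, and $\Gamma=\{F\ge0\}$. We will use the identity
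\begin{equation}\label{deriv}
\frac{d}{ds}\sigma_j(A+sI)=(n-j+1)\sigma_{j-1}(A+sI).
\end{equation}
For $A,A'\in\Gamma$, the positivity of the polarized form gives
\begin{equation}\label{mixed}
\sigma_k(A',A,\dots,A)\ge\tfrac1nF(A')\,\sigma_{k-1}(A)\quad\text{and}\quad\sigma_k(A)\ge F(A)^k .
\end{equation}

\begin{lem}\label{lem:alg}
Let $k<n$ and $A\in\Gamma$. With all functions evaluated at $A$ unless indicated, one has:
\begin{itemize}
\item[(a)] $\lambda_k\ge0$ and $|\lambda_i|\le n\lambda_k$ for $i\ge k$; in particular $\lambda^-\le n\lambda_k$;
\item[(b)] $\lambda_1\cdots\lambda_j\le\sigma_j\le C\lambda_1\cdots\lambda_j$ for $j\le k-1$, and $\sigma_{k-1}(A+\lambda^-I)\le C\sigma_{k-1}$;
\item[(c)] $\lambda_k\sigma_{k-1}\le C(\sigma_k+\lambda^-\sigma_{k-1})$;
\item[(d)] if $F(A)\le s$, then $ns\,\sigma_k-\sigma_{k+1}\ge c\,(\lambda^-)^2\sigma_{k-1}$.
\end{itemize}
\end{lem}

\begin{proof}
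Deleting $\lambda_1,\dots,\lambda_{k-1}$ gives $\lambda_k+\dots+\lambda_n\ge0$, which implies (a). For $j\le k-1$ one has
$\sigma_j(\lambda)=\lambda_1\sigma_{j-1}(\lambda|1)+\sigma_j(\lambda|1)\ge\lambda_1\sigma_{j-1}(\lambda|1)$,
and induction gives the lower bound in (b). The upper bounds in (b) then follow from (a). Since $A+\lambda^-I\ge0$, part (b) and \eqref{deriv} yield
$$
\lambda_1\cdots\lambda_k\le\sigma_k(A+\lambda^-I)\le\sigma_k+C\lambda^-\sigma_{k-1},
$$
and (c) follows.

For (d), let $\mu$ be the eigenvalues of $A-F(A)I\in\partial\Gamma$. By \eqref{deriv}, $\sigma_{k+1}(A)\le\sigma_{k+1}(\mu)+ns\,\sigma_k(A)$. Since $\sigma_k(\mu)=0$,
$$
-(k+1)\sigma_{k+1}(\mu)=\sigma_1(\mu)\sigma_k(\mu)-(k+1)\sigma_{k+1}(\mu)=\sum_i\sigma_{k-1}(\mu|i)\mu_i^2 ,
$$
and every term of the sum is nonnegative. This proves (d) if $\lambda^-=0$. Otherwise $-\mu_n=\lambda^-+F(A)>0$, so that $\sigma_{k-1}(\mu|n)\ge\sigma_{k-1}(\mu)$. Moreover $F(A)\le-\mu_n$, so (b) applied to $\mu$ gives $\sigma_{k-1}(A)\le C\sigma_{k-1}(\mu)$. The term $i=n$ now gives (d).
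\end{proof}

\subsection{Admissible functions on the ball}

Let $B_R$ be the ball of radius $R$ about the origin and $B=B_1$. The Newton tensor $T_{j-1}(A)$ is the gradient of $\sigma_j$ at $A$; its eigenvalues are $\sigma_{j-1}(\lambda|i)$. In both the real and the complex case, $T_{j-1}(Hw)$ is divergence free. Hence, for $w,z$ smooth and $\phi\in C_c^\infty(B)$,
\begin{equation}\label{byparts}
\int\phi\,\big(\sigma_j(Hw)-\sigma_j(Hz)\big)=\int_0^1\!\!\int(w-z)\tr\big[T_{j-1}\big(sHw+(1-s)Hz\big)H\phi\big]\,dx\,ds .
\end{equation}
If $w=0$ on $\partial B$, then $Hw=(\partial_\nu w)I$ on the tangent space of $\partial B$ (the complex tangent space in the complex case). Thus $T_{j-1}(Hw)(\nu,\nu)=\binom{n-1}{j-1}(\partial_\nu w)^{j-1}$. The divergence theorem and polarization give Reilly's formula: for $1\le j\le n$ and $w_1,\dots,w_j\in C^\infty(\overline B)$ vanishing on $\partial B$,
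\begin{equation}\label{reilly}
\int_B\sigma_j(Hw_1,\dots,Hw_j)=c_j\int_{\partial B}\partial_\nu w_1\cdots\partial_\nu w_j,\qquad c_j>0 .
\end{equation}

\begin{defn}
Let $\A$ be the convex cone of all $w\in C^\infty(\overline B)$ with $Hw\in\Gamma$ in $B$ and $w=0$ on $\partial B$. For $w\in\A$ and for a bounded measurable function $b\ge0$ on $B$, set
$$
\|w\|:=\|\partial_\nu w\|_{L^k(\partial B)},\qquad
[b]:=\sup\Big\{\int_B b\,\sigma_{k-1}(HW):\ W\in\A,\ \|W\|=1\Big\}.
$$
\end{defn}

Each $w\in\A$ is subharmonic, so $w\le0$ and $\partial_\nu w\ge0$. From \eqref{reilly}, H\"older's inequality and Green's formula one gets
\begin{equation}\label{norms}
\int_B\sigma_k(Hw)=c_k\|w\|^k,\qquad\int_B\sigma_j(Hw)\le C\|w\|^j\ \ (j\le k),\qquad\int_B|w|\le C\|w\| .
\end{equation}
The functional $[\,\cdot\,]$ is monotone and sublinear, and $[1]\le C$. By Fatou's lemma it is lower semicontinuous under a.e.\ convergence. By Fubini's theorem its value on an average of functions is at most the supremum of its values on them.

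We will need one classical existence theorem, for the flat metric only.

\begin{thm}[Guan \cite{Gu}, Collins--Picard \cite{CoP}]\label{thm:smooth}
For every $b\in C^\infty(\overline B)$ and every constant $a>0$ there exists $w\in C^\infty(\overline B)$ with
$$
Hw-bI\in\Gamma\ \text{ and }\ \sigma_k(Hw-bI)=a^k\ \text{ in }B,\qquad w=0\ \text{ on }\partial B .
$$
\end{thm}

The main theorems of \cite{Gu} (real case) and \cite{CoP} (complex case) give a smooth admissible solution of the Dirichlet problem for $\sigma_k(\chi_0+Hw')=\psi_0>0$ with smooth data, whenever there is an admissible subsolution with the given boundary values. Here one writes $w=w'+M(|x|^2-1)$ with $M$ large. Then $\chi_0=(2M-b)I$ is positive and $w'=0$ is a subsolution.

\section{An obstacle problem and the weak type estimate}\label{sec:weak}

We now prove \eqref{introweak}. The function $z$ will be replaced by a majorant $w$ for which $F(Hw)$ is at most $t$. The set where $w>z$ is small because $F(Hw)=t$ there. On the set where $w=z$ we use an $L^2$ estimate. In this section $k<n$.

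\begin{thm}\label{thm:weak}
For every $z\in\A$ and $t>0$,
\begin{equation}\label{weak}
t\int_{\{\lambda_k(Hz)>t\}}\sigma_{k-1}(Hz)\le C\|z\|^k .
\end{equation}
\end{thm}

\begin{proof}
The proof is divided into five steps.

\medskip
\noindent{\bf Step 1:} {\em There are $w_j\in\A$ which converge uniformly to a function $w\ge z$ and satisfy
\begin{equation}\label{wj}
F(Hw_j)\le2t,\qquad\limsup_j\|w_j\|\le\|z\|,\qquad F(Hw_j)\to t\ \text{ pointwise on }\{w>z\}.
\end{equation}}

Let $\beta(s)=\min\{1,\max\{s,0\}\}$ and, for $\veps>0$, consider
\begin{equation}\label{pen}
F(Hw)=t\beta\big((w-z)/\veps\big)\ \text{ in }B,\qquad w=0\ \text{ on }\partial B .
\end{equation}
The principal part has constant coefficients and the right side is nondecreasing in $w$. Adding a small multiple of $|x|^2-1$ makes any subsolution strict. Hence comparison holds by \cite[Section 5.C]{CIL}. Since $z$ is a subsolution and $0$ is a supersolution, Perron's method \cite[Theorem 4.1]{CIL} gives a viscosity solution $w^\veps\in C(\overline B)$ with $z\le w^\veps\le0$. For any $\veps'>0$ one has $\beta(s/\veps)\ge\beta((s-\veps)/\veps')$, so $w^\veps-\veps$ is a subsolution of the problem with parameter $\veps'$. Therefore $|w^\veps-w^{\veps'}|\le\max\{\veps,\veps'\}$, and $w^\veps$ converges uniformly to some $w\ge z$ as $\veps\to0$.

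Take $\veps=t/j$ and let $b^\veps:=t\beta((w^\veps-z)/\veps)$, a continuous function. Choose a smooth $b$ with $0\le b\le t$ and $|b-b^\veps|\le\veps$. Let $w_j\in\A$ be given by Theorem \ref{thm:smooth} with $a=\veps$. By \eqref{mixed}, $b\le F(Hw_j)\le b+\veps$, so that $|F(Hw_j)-b^\veps|\le2\veps$. Testing $w^\veps$ with the smooth functions $w_j\pm\veps'(1-|x|^2)$, $\veps'>\veps$, gives $|w_j-w^\veps|\le\veps(1-|x|^2)$. In particular $z-\veps(1-|x|^2)\le w_j\le0$, whence $0\le\partial_\nu w_j\le\partial_\nu z+2\veps$. At a point where $w>z$ one has $b^\veps=t$ for small $\veps$. This proves \eqref{wj}.

\medskip
\noindent{\bf Step 2:} {\em One has $t\int_{\{w>z\}}\sigma_{k-1}(Hz)\le C\|z\|^k$.}

By \eqref{mixed}, \eqref{reilly} and H\"older's inequality,
$$
\int_BF(Hw_j)\,\sigma_{k-1}(Hz)\le n\int_B\sigma_k(Hw_j,Hz,\dots,Hz)\le C\|w_j\|\,\|z\|^{k-1}.
$$
The claim follows from \eqref{wj} and Fatou's lemma.

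\medskip
\noindent{\bf Step 3:} {\em At a.e.\ point $x$ of $Z:=\{w=z\}\cap B$ one has $\sup_{B_r(x)}(w-z)=o(r^2)$.}

The function $w$ is subharmonic. Almost every $x\in Z$ is a density point of $Z$ at which the measure $\Delta w$ satisfies $\Delta w(B_r(x))=O(r^d)$. Fix such a point and set $q_r(y):=r^{-2}(w-z)(x+ry)\ge0$. Since $q_r(0)=0$, the formula for spherical means shows that $q_r$ is bounded in $L^1(B_3)$. Also $\Delta q_r\ge-C_z$, where $C_z$ depends on $z$. By compactness of subharmonic functions, $\{q_r\}$ is precompact in $L^1(B_2)$. As $q_r\to0$ in measure, $q_r\to0$ in $L^1(B_2)$. For $0<s<1$ the mean value inequality gives
$$
\sup_{B_1}q_r\le Cs^{-d}\|q_r\|_{L^1(B_2)}+C_zs^2 .
$$
Letting $r\to0$ and then $s\to0$ completes Step 3.

\medskip
\noindent{\bf Step 4:} {\em Let $e(A):=2nt\,\sigma_k(A)-\sigma_{k+1}(A)$. Then $e(Hz)\ge0$ a.e.\ on $Z$, and $\int_Ze(Hz)\le Ct\|z\|^k$.}

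By \eqref{wj} and Lemma \ref{lem:alg}(d),
\begin{equation}\label{elower}
e(Hw_j)\ge c\,\lambda^-(Hw_j)^2\sigma_{k-1}(Hw_j)\ge0 .
\end{equation}
By \eqref{reilly}, $\int_B\sigma_{k+1}(Hw_j)=c_{k+1}\int_{\partial B}(\partial_\nu w_j)^{k+1}\ge0$. Hence $\int_Be(Hw_j)\le Ct\|w_j\|^k$. Put $p_j:=\prod_{i\le k}(1+\lambda_i(Hw_j))$. Parts (b) and (c) of Lemma \ref{lem:alg}, together with \eqref{elower}, give
$$
p_j\le C\Big(\sum_{i=0}^k\sigma_i(Hw_j)+e(Hw_j)\Big),
$$
so $p_j$ is bounded in $L^1(B)$ by \eqref{norms}. Along a subsequence, $e(Hw_j)\,dx\rightharpoonup\mu$ and $p_j\,dx\rightharpoonup\pi$, where $\mu,\pi$ are finite nonnegative measures on $\overline B$ and $\mu(\overline B)\le Ct\|z\|^k$.

By Weyl's inequality and Lemma \ref{lem:alg}(a), the tensors $T_{k-1}$ and $T_k$ of $sHw_j+(1-s)Hz$ are bounded by $C_zp_j$. Passing to the limit in \eqref{byparts}, we obtain for $\phi\in C_c^\infty(B)$
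$$
\Big|\int\phi\,d\mu-\int\phi\,e(Hz)\Big|\le C_{z,t}\,\|D^2\phi\|_\infty\,\pi(\supp\phi)\sup_{\supp\phi}(w-z).
$$
Let $\phi$ be a standard mollifier of radius $r$ centered at $x$. For a.e.\ $x\in Z$ the right side is $O(r^{-d-2})\,O(r^d)\,o(r^2)=o(1)$, by Step 3. Hence the density of the absolutely continuous part of $\mu$ equals $e(Hz)$ a.e.\ on $Z$. This completes Step 4.

\medskip
\noindent{\bf Step 5:} {\em Conclusion.}

Let $E$ be the set where $\sigma_k(Hz)\ge(t/n)\sigma_{k-1}(Hz)$. By \eqref{norms}, $t\int_E\sigma_{k-1}(Hz)\le C\|z\|^k$. Outside $E$ one has $F(Hz)<t$ by \eqref{mixed}, and $\lambda_k(Hz)\le C_0(t+\lambda^-(Hz))$ by Lemma \ref{lem:alg}(c). At a point outside $E$ where $\lambda_k(Hz)>2C_0t$, we thus have $\lambda^-(Hz)>t$, and Lemma \ref{lem:alg}(d) gives $e(Hz)\ge ct^2\sigma_{k-1}(Hz)$. Use Step 4 for the points of this kind in $Z$, and Step 2 for the others. This gives
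$$
t\int_{\{\lambda_k(Hz)>2C_0t\}}\sigma_{k-1}(Hz)\le C\|z\|^k ,
$$
which is \eqref{weak} after renaming $t$.
\end{proof}

Since $\A$ is a convex cone, the weight in \eqref{weak} can be taken from a different function.

\begin{prop}\label{prop:log}
For every $z\in\A$ and $K,a>0$,
$$
\big[\min\{\lambda_k(Hz),K\}\big]\le C\big(a+\|z\|\log(2+K/a)\big).
$$
\end{prop}

\begin{proof}
Let $W\in\A$ with $\|W\|=1$. We claim that
\begin{equation}\label{bil}
t\int_{\{\lambda_k(Hz)>t\}}\sigma_{k-1}(HW)\le C\|z\|,\quad t>0 .
\end{equation}
If $\|z\|=0$ then $z=0$ by \eqref{norms}, so by homogeneity we may assume $\|z\|=1$. Weyl's inequality and Lemma \ref{lem:alg}(a) give
$$
\lambda_k(Hz)\le\lambda_k(Hz+HW)+n\lambda_k(HW).
$$
Also $\sigma_{k-1}(HW)\le\sigma_{k-1}(Hz+HW)$. So \eqref{bil} follows from Theorem \ref{thm:weak} applied to $z+W$ and to $W$. Now integrate the distribution function over $0<t<K$, using \eqref{norms} for $t<a$ and \eqref{bil} for $t\ge a$.
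\end{proof}

\section{Almost admissible functions and their correctors}\label{sec:corr}

The aim of this section is to construct correctors of logarithmic size. Recall that a semiconvex function $u$ is locally Lipschitz and twice differentiable almost everywhere. Its distributional Hessian is the sum of the pointwise Hessian, which is locally integrable, and a nonnegative singular measure. For such functions $Hu$ will always denote the pointwise Hessian.

\begin{defn}\label{def:almost}
Let $0\le\eta\le1/(2n)$. A semiconvex function $u$ is \emph{$\eta$-admissible} if
$$
Hu+\eta\lambda^-(Hu)I\in\Gamma\quad\text{a.e.}
$$
\end{defn}

If $k=n$, such a function has $\lambda^-(Hu)=0$ a.e., and Propositions \ref{prop:flat} and \ref{prop:var} below hold with $W=0$. We therefore assume $k<n$ in this section. The inequality $\lambda_k+\dots+\lambda_n\ge0$ on $\Gamma$ shows that an $\eta$-admissible function satisfies
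\begin{equation}\label{negk}
\lambda^-(Hu)\le2n\lambda_k(Hu)\quad\text{a.e.}
\end{equation}

\subsection{Correctors of small mass}

The quantity $[m]$ controls the cost of a corrector for $m$.

\begin{lem}\label{lem:solve}
Let $m\in C(\overline B)$ be nonnegative and let $a>0$. There exists $W\in\A$ with $F(HW)\ge m$ and $\|W\|\le C([m]+a)$.
\end{lem}

\begin{proof}
Choose a smooth $b$ with $m\le b\le m+a$, and let $W$ be given by Theorem \ref{thm:smooth}. Then $F(HW)\ge b$, and \eqref{deriv} gives $\sigma_k(HW)\le a^k+nb\,\sigma_{k-1}(HW)$. Integration yields
$$
\|W\|^k\le Ca^k+C([m]+a)\|W\|^{k-1},
$$
and the claim follows.
\end{proof}

The next lemma localizes Proposition \ref{prop:log} to a sublevel set and extends it to $\eta$-admissible functions. Let $\U(\eta,K)$ be the class of $\eta$-admissible functions $u$, each defined on some neighborhood of $\overline B$, with $-3\le u\le-2$ and $D^2u\ge-KI$ in the sense of distributions. Small translates of a member of this class also belong to it.

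\begin{lem}\label{lem:local}
Let $h\in\A$ with $\|h\|\le a$, where $a>0$, and put $L:=\log(2+K/a)$. If $\eta L\le c$, then
$$
\big[\mathbf 1_{\{h\le-3\}}\lambda^-(Hu)\big]\le CLa\quad\text{for every }u\in\U(\eta,K).
$$
\end{lem}

\begin{proof}
Fix a smooth convex function $\Phi$ on $\R$ with $\Phi=0$ on $(-\infty,-1]$ and $\Phi'=1$ on $[0,\infty)$. Put
$$
b_u:=\Phi'(u-h)\,\lambda^-(Hu),\qquad S:=\sup_{u\in\U(\eta,K)}[b_u].
$$
Then $S\le CK$ is finite. Since $\Phi'(u-h)=1$ on $\{h\le-3\}$, it suffices to prove $S\le CLa$.

Fix $u\in\U(\eta,K)$ and standard mollifiers $\kappa_\veps$, and set
$$
u_\veps:=u*\kappa_\veps,\qquad\theta_\veps:=\Phi'(u_\veps-h)\in[0,1],\qquad m_\veps:=\theta_\veps\,\big(\lambda^-(Hu)*\kappa_\veps\big).
$$
By the convexity of $\Gamma$ and the sign of the singular part of $D^2u$,
\begin{equation}\label{moll}
\theta_\veps Hu_\veps+\eta m_\veps I\in\Gamma .
\end{equation}
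Since $u$ is uniformly continuous near $\overline B$ and $\lambda^-(Hu)\le K$, we have
$$
m_\veps\le\int b_{u(\cdot-y)}\,\kappa_\veps(y)\,dy+o(1)\quad\text{uniformly on }\overline B\text{ as }\veps\to0 .
$$
Thus $[m_\veps]\le S+a$ for small $\veps$. Lemma \ref{lem:solve} gives $W_\veps\in\A$ with $F(HW_\veps)\ge m_\veps$ and $\|W_\veps\|\le C(S+a)$. Consider
$$
z:=h+\Phi(u_\veps-h)+\eta W_\veps .
$$
Near $\partial B$ this equals $h+\eta W_\veps$. The convexity of $\Phi$ gives
\begin{equation}\label{Hz}
Hz\ge\theta_\veps Hu_\veps+(1-\theta_\veps)Hh+\eta HW_\veps ,
\end{equation}
and the right side lies in $\Gamma$ by \eqref{moll}. Hence $z\in\A$ and $\|z\|\le C(a+\eta S)$. From \eqref{Hz}, Weyl's inequality and Lemma \ref{lem:alg}(a),
$$
\theta_\veps\lambda_k(Hu_\veps)\le\lambda_k(Hz)+n\lambda_k(Hh)+n\lambda_k(\eta HW_\veps).
$$
Applying Proposition \ref{prop:log} to the three terms, we find
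$$
\big[\min\{\theta_\veps\lambda_k(Hu_\veps)^+,K\}\big]\le CL(a+\eta S).
$$
As $\veps\to0$, $Hu_\veps\to Hu$ a.e. Lower semicontinuity, \eqref{negk} and $b_u\le K$ now give $[b_u]\le CL(a+\eta S)$. Taking the supremum over $u$ and absorbing the last term yields $S\le CLa$.
\end{proof}

\subsection{Bounded correctors}

A function of small mass need not be uniformly small. However, it is very negative only on a sublevel set of a function with half the norm, and there the construction can be repeated. By a \emph{kernel} we mean a nonnegative $\kappa\in C_c^\infty(\R^d)$ with integral one. We write $P$ for convolution with $\kappa*\kappa$.

\begin{prop}\label{prop:flat}
For each $R\in(0,2]$ there are $c_R,C_R>0$, depending only on $R$ and $n$, with the following property. Let $K\ge2$, $M>0$ and $\eta\le c_R/\log K$. Let $u$ be $\eta$-admissible in $B_R$ with $|u|\le M$ and $D^2u\ge-MKI$. Let $\kappa$ be a kernel supported in $B_{R/8}$ with $\|\kappa\|_{C^2}\le K$. Then there is $W\in C^\infty(B_{R/8})$ such that
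$$
HW-\big(P\lambda^-(Hu)\big)I\in\Gamma,\qquad|W|\le M',\qquad\|D^2W\|\le M'K,
$$
where $M'=C_RM\log^2K$.
\end{prop}

\begin{proof}
A dilation changes $K$ by a factor depending only on $R$, so we may take $R=2$. Replacing $u$ by $u/(2M)-5/2$, we may assume that $u(\cdot-y)\in\U(\eta,K)$ for all $y\in\supp\kappa$, and we must obtain $M'=C\log^2K$. The function $m:=\lambda^-(Hu)*\kappa$ is continuous on $\overline B$, and $0\le m\le K$.

Put $h_0:=8(|x|^2-1)$, $a_j:=2^{-j}\|h_0\|$ and $J:=\lceil2\log_2K\rceil$. For $j\le J$ one has $\log(2+K/a_j)\le C\log K$. Let $\zeta:\R\to[0,1]$ be continuous, with $\zeta=1$ on $(-\infty,-4]$ and $\zeta=0$ on $[-3,\infty)$. Suppose that $j<J$ and that $h_j\in\A$ satisfies $\|h_j\|\le a_j$. Lemma \ref{lem:local}, averaged over the translates of $u$, gives $[\zeta(h_j)m]\le Ca_j\log K$. By Lemma \ref{lem:solve} there is then $h_{j+1}\in\A$ with
\begin{equation}\label{hj}
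\|h_{j+1}\|\le a_{j+1}\quad\text{and}\quad L\,F(Hh_{j+1})\ge m\ \text{ on }\{h_j\le-4\},
\end{equation}
where $L=C\log K$ does not depend on $j$. This defines $h_1,\dots,h_J$.

Let $\tau$ be a smooth convex nondecreasing function with $\tau(s)=s$ for $s\ge-4$ and $\tau\ge-6$. Define
$$
V:=L\sum_{j=1}^J\tau(h_j),\qquad E:=\{h_J\le-4\}.
$$
Each term of the sum has Hessian in $\Gamma$, and $|V|\le6LJ\le C\log^2K$. On $B_{1/2}$ we have $h_0\le-4$. So for each $x\in B_{1/2}\setminus E$ there is $j<J$ with $h_j(x)\le-4<h_{j+1}(x)$, and \eqref{hj} gives $F(HV(x))\ge m(x)$. Therefore
$$
F(HV)\ge m-K\mathbf 1_E\quad\text{on }B_{1/2}.
$$
By \eqref{norms}, $|E|\le Ca_J\le CK^{-2}$. The concavity of $F$ now gives
$$
F(H(V*\kappa))\ge m*\kappa-K\|\kappa\|_\infty|E|\ge P\lambda^-(Hu)-C\quad\text{on }B_{1/4}.
$$
The function $W:=V*\kappa+C|x|^2$ has all the required properties.
\end{proof}

\subsection{Correctors for a variable metric}

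When the metric is perturbed, a corrector produces an error of its own. We correct this in turn, and a fixed number of repetitions is enough.

\begin{prop}\label{prop:var}
Let $\alpha\in(0,1]$, $N:=\lceil2/\alpha\rceil$ and $R_0:=8^{-N-1}$. There are $K_0,C_0$, depending only on $\alpha$ and $n$, with the following property. Let $K\ge K_0$ and $\eta:=K^{-\alpha}$. Let $g$ be a field of positive definite forms on $B_1$ such that
\begin{equation}\label{close}
A\in\Gamma\ \Longrightarrow\ A+\eta\lambda^-(A)I\in\Gamma_{g(x)}\quad\text{for all }x\in B_1 .
\end{equation}
Let $u$ be $\eta$-admissible in $B_1$ with $|u|\le M$ and $D^2u\ge-MKI$. Let $\kappa$ be a kernel supported in $B_{R_0/N}$ with $\|\kappa\|_{C^2}\le K$. Then there is $W\in C^\infty(B_{R_0})$ with
$$
HW(x)-\big(P^N\lambda^-(Hu)\big)(x)\,I\in\Gamma_{g(x)}\quad\text{and}\quad|W(x)|\le C_0M\log^2K,\qquad x\in B_{R_0}.
$$
\end{prop}

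\begin{proof}
Constants here may depend on $\alpha$. Put $u_0:=u$. For $j=1,\dots,N$, let $u_j\in C^\infty(B_{8^{-j}})$ be obtained from $u_{j-1}$ by Proposition \ref{prop:flat}. This is possible for large $K$, since each $u_j$ with $j\ge1$ is $0$-admissible. With $M_j:=CM\log^{2j}K$ we have
$$
Hu_j-\big(P\lambda^-(Hu_{j-1})\big)I\in\Gamma,\qquad|u_j|\le M_j,\qquad\|D^2u_j\|\le M_jK .
$$
On $B_{R_0}$ define $v_j:=P^{N-j}u_j$ and $\ell_j:=P^{N-j}\lambda^-(Hu_j)$. For $j\ge1$, the convexity of $\Gamma$ and of $\lambda^-$ gives
$$
A_j:=Hv_j-\ell_{j-1}I\in\Gamma\quad\text{and}\quad\lambda^-(A_j)\le\ell_j+\ell_{j-1}.
$$
Since $\eta\le1/2$, condition \eqref{close} yields $2Hv_j-(\ell_{j-1}-2\eta\ell_j)I\in\Gamma_{g(x)}$. Multiply by $(2\eta)^{j-1}$ and add. The sum telescopes, so that $V:=2\sum_{j=1}^N(2\eta)^{j-1}v_j$ satisfies
$$
HV-\big(\ell_0-(2\eta)^N\ell_N\big)I\in\Gamma_{g(x)} .
$$
For large $K$ we have $(2\eta)^N\ell_N\le2^NK^{-1}M_N\le M$ and $|V|\le CM\log^2K$. Take $W:=V+M|x|^2$.
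\end{proof}

\section{H\"older continuity and the comparison principle}\label{sec:CP}

We come to the main result. In this section $g$ is positive definite and locally H\"older continuous in $\Omega$ with some exponent $\gamma\in(0,1]$, while $\chi$ and $\psi\ge0$ are continuous in $\Omega$. The comparison principle is a consequence of a local statement.

\begin{thm}\label{thm:local}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{PDE} in $\Omega$, and let $\veps>0$. Then $u-v+\veps|x|^2$ has no finite local maximum in $\Omega$.
\end{thm}

\begin{thm}\label{thm:CP}
Let $\Omega$ be a bounded open subset of $\R^n$ or $\C^n$ and let $1\le k\le n$. If $u\in\USC(\overline\Omega)$ is a subsolution and $v\in\LSC(\overline\Omega)$ is a supersolution of \eqref{PDE} in $\Omega$, then
$$
u\le v\ \text{ on }\partial\Omega\quad\Longrightarrow\quad u\le v\ \text{ in }\Omega .
$$
\end{thm}

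\begin{proof}
Otherwise, for small $\veps>0$, the function $u-v+\veps|x|^2$ would attain a finite maximum over $\overline\Omega$ at an interior point. This contradicts Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We argue by contradiction. Constants may now depend on the data and on $u,v,\veps$, but not on the parameter $\delta$ introduced below.

\medskip
\noindent{\bf Step 1:} {\em One may assume that $\chi=0$, that $u$ is bounded on a ball $\overline B_R\subset\Omega$, and that $u-v+\veps|x|^2$ has a finite strict maximum over $\overline B_R$ at the origin.}

After a translation, the addition of an affine function to $u$, and a renaming of $\veps$, the function $u-v+4\veps|x|^2$ has a finite maximum over some $\overline B_R$ at $0$. Shrink $R$ so that $\|\chi-\chi(0)\|\le2\veps$ on $B_R$, and let $q$ be a quadratic polynomial with $Hq=\chi(0)$. Then $u+q+\veps|x|^2$ is a subsolution and $v+q-\veps|x|^2$ is a supersolution in $B_R$ of the equation with $\chi=0$. We take these as the new $u$ and $v$. Finally, replace $u$ by $\max\{u,C|x|^2-C'\}$. Here $C$ is so large that the quadratic is a subsolution, and $C'$ is so large that the strict maximum is unaffected.

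\medskip
\noindent{\bf Step 2:} {\em Regularization of the subsolution.}

For small $\delta>0$ let
$$
u^\delta(x):=\max_{y\in\overline B_R}\Big\{u(y)-\frac{|x-y|^2}{2\delta}\Big\},\qquad\Lambda:=\lambda^-(Hu^\delta).
$$
Then $u^\delta$ is bounded on $B_R$ uniformly in $\delta$, and $D^2u^\delta\ge-\delta^{-1}I$. If $u^\delta$ is twice differentiable at $x\in B_{3R/4}$ and $y$ realizes the maximum, then $|x-y|\le C\sqrt\delta$ and the second order jet of $u^\delta$ at $x$ is a superjet of $u$ at $y$ (see \cite[Lemma A.5]{CIL}). Thus $Hu^\delta(x)\in\Theta(y)$. By Lemma \ref{lem:metric}, for a.e.\ $x\in B_{3R/4}$ and every $x'$ near $x$,
\begin{equation}\label{shift}
A:=Hu^\delta(x)+Cs\Lambda(x)I\in\Gamma_{g(x')},\qquad f_{g(x')}(A)\ge(1-Cs)\psi(y),
\end{equation}
where $s=(|x-x'|+\sqrt\delta)^\gamma$.

We fix the parameters
$$
r:=\delta^{\gamma/8},\qquad K:=\delta^{-d-3},\qquad\alpha:=\frac{\gamma^2}{16(d+3)},\qquad N:=\lceil2/\alpha\rceil .
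$$
Let $\kappa_\delta$ be a standard mollifier of radius $\delta$, let $P$ be convolution with $\kappa_\delta*\kappa_\delta$, and put $U:=P^Nu^\delta$. We average \eqref{shift} over $|x-x'|\le2N\delta$, using the concavity of $f_{g(x')}$, the continuity of $\psi$ and the sign of the singular part of $D^2u^\delta$. Uniformly for $x\in\overline B_{R/2}$, this gives
\begin{equation}\label{Ueq}
A_\delta(x):=HU(x)+C\delta^{\gamma/2}P^N\Lambda(x)\,I\in\Gamma_{g(x)},\qquad f_{g(x)}(A_\delta(x))\ge\psi(x)-o(1).
\end{equation}

Let $x_\delta$ be a maximum point of $U-v+\veps|x|^2$ over $\overline B_{R/2}$. We have $U(0)\ge u(0)-C\delta$, and $U(x)$ is at most the supremum of $u$ over the ball of radius $C\sqrt\delta$ about $x$. By semicontinuity and the strictness of the maximum in Step 1, $x_\delta\to0$ as $\delta\to0$.

\medskip
\noindent{\bf Step 3:} {\em For small $\delta$ there is a smooth function $W$ on $D:=\overline{B_{cr}(x_\delta)}$ such that
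\begin{equation}\label{Weq}
HW(x)-P^N\Lambda(x)\,I\in\Gamma_{g(x)}\quad\text{and}\quad|W(x)|\le C\log^2(1/\delta),\qquad x\in D .
\end{equation}}

Make the change of variables $x=x_\delta+rT\xi$, $\xi\in B_1$, where $T:=g(x_\delta)^{-1/2}$. In the complex case $T$ is complex linear. Put
$$
\tilde u(\xi):=u^\delta(x),\qquad\tilde g(\xi):=T^*g(x)T .
$$
Then $H\tilde u=r^2T^*(Hu^\delta)T$, so $\lambda^-(H\tilde u)$ is comparable to $r^2\Lambda$. Also $\|\tilde g-I\|\le Cr^\gamma$. Note that $\eta:=K^{-\alpha}=r^{\gamma/2}$ and $\sqrt\delta\le r$. For small $\delta$, Lemma \ref{lem:metric} therefore shows that $\tilde g$ satisfies \eqref{close}, and \eqref{shift} with $x'=x_\delta$ shows that $\tilde u$ is $\eta$-admissible. Moreover $|\tilde u|\le M$ and $D^2\tilde u\ge-MKI$, with $M$ independent of $\delta$. In the variable $\xi$, the mollifier $\kappa_\delta$ becomes a kernel with $C^2$ norm at most $C\delta^{-d-2}\le K$, supported in a ball of radius $C\delta/r\to0$.

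Thus Proposition \ref{prop:var} applies. Returning to the variable $x$ and multiplying by a constant, we obtain \eqref{Weq}. This completes Step 3.

\medskip
\noindent{\bf Step 4:} {\em Construction of a forbidden test function for $v$.}

With the constant $C$ of \eqref{Ueq}, define on $D$
$$
\phi:=U+C\delta^{\gamma/2}W+\veps|x|^2-\frac\veps2|x-x_\delta|^2 .
$$
On $\partial D$ the last term equals $-\veps c^2\delta^{\gamma/4}/2$, whereas $\delta^{\gamma/2}\sup|W|=o(\delta^{\gamma/4})$. By the choice of $x_\delta$, the function $\phi-v$ attains a finite maximum over $D$ at an interior point $\hat x$ when $\delta$ is small. Hence $H\phi(\hat x)\notin\operatorname{int}\Theta(\hat x)$. On the other hand,
$$
H\phi-\frac\veps2I=A_\delta+C\delta^{\gamma/2}\big(HW-P^N\Lambda\,I\big)+\frac\veps2I .
$$
By \eqref{Ueq} and \eqref{Weq}, all three terms lie in $\Gamma_{g(x)}$. By superadditivity, the value of $f_{g(x)}$ on their sum is at least $\psi(x)-o(1)+c\veps$. For small $\delta$ it follows that
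$$
H\phi(\hat x)\in\Theta(\hat x)+\frac\veps2I\subset\operatorname{int}\Theta(\hat x),
$$
which is a contradiction.
\end{proof}

\section{The Dirichlet problem and its stability}\label{sec:DP}

With comparison in hand, Perron's method requires only barriers. We assume now that $g$, $\chi$ and $\psi\ge0$ are continuous on $\overline\Omega$, and that $g$ is positive definite on $\overline\Omega$ and locally H\"older continuous in $\Omega$. The convexity required of the bounded domain $\Omega$ is the existence of $\rho\in C^2(\overline\Omega)$ with
\begin{equation}\label{rho}
\rho=0\ \text{ on }\partial\Omega\qquad\text{and}\qquad H\rho(x)\in\operatorname{int}\Gamma_{g(x)}\ \text{ for all }x\in\overline\Omega .
\end{equation}
Uniformly convex $C^2$ domains in $\R^n$ and strictly pseudoconvex $C^2$ domains in $\C^n$ satisfy \eqref{rho} for every $g$ and $k$.

\begin{thm}\label{thm:DP}
Assume \eqref{rho} and let $\varphi\in C(\partial\Omega)$.
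\begin{itemize}
\item[(a)] Problem \eqref{PDE}--\eqref{BC} has a unique solution $u\in C(\overline\Omega)$.
\item[(b)] Let $(g_i,\chi_i,\psi_i)$ be continuous data, with $\psi_i\ge0$, which converge uniformly on $\overline\Omega$ to $(g,\chi,\psi)$. If $u_i\in C(\overline\Omega)$ are corresponding solutions with boundary values $\varphi$, then $u_i\to u$ uniformly on $\overline\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
Define
\begin{equation}\label{G}
G(x,A):=\max\{t\in\R:A-tI\in\Theta(x)\}.
\end{equation}
This function is nondecreasing and $1$-Lipschitz in $A$, and it is continuous in $x$ by Lemma \ref{lem:metric}. Since $\Theta(x)=\{G(x,\cdot)\ge0\}$ and $\operatorname{int}\Theta(x)=\{G(x,\cdot)>0\}$, Definition \ref{def:visc} is the usual viscosity notion for $-G(x,Hu)=0$.

Choose $\varphi_j\in C^\infty(\R^d)$ with $|\varphi_j-\varphi|\le1/j$ on $\partial\Omega$, and set
$$
\underline u_j:=\varphi_j-1/j+C_j\rho,\qquad\overline u_j:=\varphi_j+1/j-C_j\rho .
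$$
By \eqref{rho}, both $f_g(H\rho)$ and $\tr(g^{-1}H\rho)$ are positive on $\overline\Omega$. So for $C_j$ large we have $G(x,H\underline u_j)\ge1$ and $G(x,H\overline u_j)\le-1$ on $\overline\Omega$. Theorem \ref{thm:CP} gives $\underline u_j\le\overline u_l$ for all $j,l$. It follows that the upper semicontinuous envelope of $\sup_j\underline u_j$ is a subsolution, that the lower semicontinuous envelope of $\inf_j\overline u_j$ is a supersolution, and that both attain the values $\varphi$ continuously. Ishii's form of Perron's method \cite[Theorem 4.1]{CIL} and Theorem \ref{thm:CP} now prove (a).

For (b), Lemma \ref{lem:metric} shows that the corresponding operators $G_i$ converge to $G$ uniformly for $x\in\overline\Omega$ and bounded $A$. For fixed $j$ and large $i$, the functions $\underline u_j$ and $\overline u_j$ are thus strict classical barriers for $u_i$. Hence the upper and lower half relaxed limits of $u_i$ are finite and equal $\varphi$ on $\partial\Omega$. They are a subsolution and a supersolution of \eqref{PDE} by \cite[Section 6]{CIL}. By Theorem \ref{thm:CP} both equal $u$, which gives uniform convergence.
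\end{proof}

\section{Examples and the classical structure conditions}\label{sec:ex}

We close by writing out the principal cases and by checking that they lie outside the scope of the standard hypotheses.

\begin{exe}
Let $\Omega\subset\C^n$ be a bounded strictly pseudoconvex $C^2$ domain, let $\omega$ be a H\"older continuous Hermitian metric on $\overline\Omega$, and let $\chi$ be a continuous real $(1,1)$-form there. For every $k$, every continuous $h\ge0$ on $\overline\Omega$ and every $\varphi\in C(\partial\Omega)$, the problem
$$
(\chi+dd^cu)^k\wedge\omega^{n-k}=h\,\omega^n\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega
$$
has a unique continuous viscosity solution in the sense of Definition \ref{def:visc}. The same holds on uniformly convex domains of $\R^n$ for
$$
\sigma_k\big(a(x)D^2u\big)=h(x)\qquad\text{and}\qquad\frac{\sigma_k}{\sigma_l}\big(a(x)D^2u\big)=h(x),\quad l<k,
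$$
where $a$ is any H\"older continuous field of positive definite symmetric matrices on $\overline\Omega$.
\end{exe}

\begin{exe}
In the real case take $1<k<n$, $0<\gamma<1$, $\chi=0$, $\psi=0$ and
$$
g(x)=\operatorname{diag}(1+|x|^\gamma,1,\dots,1).
$$
The operator $G$ of \eqref{G} vanishes on all nonnegative matrices of rank at most one, so it is not uniformly elliptic. The matrix $A_0=\operatorname{diag}(1,\dots,1,-(n-k)/k)$ lies on $\partial\Gamma$, and $\partial\sigma_k/\partial\lambda_1>0$ there. Hence $G(0,A_0)=0$ and $G(x,A_0)\le-c|x|^\gamma$ for small $x$. The cones $\Theta(0)$ and $\Theta(x)$ are therefore distinct for small $x\ne0$. Their Hausdorff distance is then infinite, and the comparison theorem of \cite{CP} does not apply.

Condition (3.14) of \cite{CIL} would require $G(0,X)-G(x,Y)$ to be at most $o(1)$ as $\beta|x|^2+|x|\to0$, whenever
$$
-3\beta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\beta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
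$$
For small $x\neq0$ these inequalities hold with
$$
\beta=|x|^{-1-\gamma},\qquad X=|x|^{-\gamma}A_0,\qquad Y=X+\|A_0\|^2|x|^{1-\gamma}I .
$$
Here $\beta|x|^2\to0$, but $G(0,X)-G(x,Y)\ge c-o(1)$. So that condition fails, while Theorem \ref{thm:CP} applies.
\end{exe}

\begin{rem}\label{rem:cont}
H\"older continuity was used twice in the proof of Theorem \ref{thm:local}. In Step 3 it makes the oscillation of $g$ on a ball of radius $r$ a negative power of $K$. In Step 4 it makes $\delta^{\gamma/2}\log^2(1/\delta)$ small compared with $r^2$. An arbitrary modulus of continuity gives neither property. For $k=1$ and $k=n$ comparison holds for all continuous metrics, and we do not know whether this remains true for $1<k<n$.
\end{rem}

\end{document}
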